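\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\cts}{\mathrm{cts}}
\newcommand{\univ}{\mathrm{univ}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}

\title{Overconvergence and modularity in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

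\begin{abstract}
We study overconvergent automorphic forms with coefficients in a local field of
characteristic $p$. In rank two, with $p$ totally split, we show that every
overconvergent eigensystem of non-degenerate weight occurs in finite slope. This
has no analogue in characteristic $0$. We also prove a modularity lifting theorem
in characteristic $p$ for conjugate self-dual trianguline representations of
dimension $2$ and $3$ and of arithmetic weight, with no restriction on the local
fields at $p$. When $p$ is totally split, and under the Taylor--Wiles hypotheses,
the two results identify the two-dimensional Galois representations of
overconvergent eigenforms of arbitrary slope with the trianguline ones.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a local field of characteristic $p$. Andreatta, Iovita and Pilloni
\cite{AIP} constructed overconvergent modular forms with coefficients in $L$, and
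asked for a description of their Galois representations. This is a counterpart of
the Fontaine--Mazur conjecture in which the de Rham condition is not available.
Bellovin showed that eigenforms of finite slope have trianguline representations
\cite{Bel2}. She also proved a converse \cite{Bel3}, for two-dimensional
representations of $\Gal_\Q$ which are unramified outside $p$ and have large
residual image.

In characteristic $0$, being trianguline is far from describing all overconvergent
eigenforms. A classical form which is supercuspidal at $p$ is overconvergent, but
its Galois representation is not trianguline. The correct condition there involves
Sen weights \cite{Pan}, which are also unavailable over $L$. We show that in
characteristic $p$ no further condition needs to be found: overconvergence already
forces finite slope.

To state this, let $F$ be a CM field with maximal totally real subfield $F^+$, and
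assume that the places of $F^+$ above $p$ split in $F$. Let $G/F^+$ be a unitary
group in $n$ variables attached to $F$ and compact at infinity, so that
$G(F^+\otimes\Q_p)=\prod_{v\mid p}\GL_n(K_v)$ with $K_v=F^+_v$. A \emph{weight} is
a tuple $\kappa$ of continuous characters
$\kappa_{v,i}:\cO_{K_v}^\times\to L^\times$. We call it \emph{non-degenerate} if
$\kappa_{v,i}/\kappa_{v,j}$ has infinite order for all $v$ and all $i\neq j$.

\begin{introthm}\label{thm:A}
Let $n=2$, and suppose that $p\geq5$ splits completely in $F^+$. Suppose that a
system of prime-to-$p$ Hecke eigenvalues occurs in the overconvergent forms on $G$
with coefficients in $L$, in a non-degenerate weight $\kappa$. Then, after a
finite extension of $L$, it occurs in a finite slope eigenform of the same tame
level. The weight of this eigenform differs from $\kappa$ by a character of order
dividing $p-1$.
\end{introthm}

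The theorem makes no assumption on the residual representation or on the action
of $U_p$. Its proof also applies to definite quaternion algebras over $\Q$, and
gives a statement about all admissible Banach representations of $\GL_2(\Q_p)$
over $L$ (Theorem~\ref{thm:local}).

Our second result goes from Galois representations to automorphic forms. We call
a weight \emph{arithmetic} if, for each $v$ separately, the values of the ratios
$\kappa_{v,i}/\kappa_{v,j}$ generate a closed subgroup of $L^\times$ of
$\Z_p$-rank at most one. This is automatic if $n=2$ and $K_v=\Q_p$ for all $v$. In
general it is the condition that lets us approximate the weight, at each place and
up to twist, by characters of finite order in characteristic $0$. We use the same
adjectives for the parameter of a triangulation, by restricting it to the units.

\begin{introthm}\label{thm:B}
Let $n\in\{2,3\}$, and let $\rho:\Gal_F\to\GL_n(\cO_L)$ be continuous, with
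$\rho^c\cong\rho^\vee\otimes\varepsilon^{1-n}$. Assume that:
\begin{enumerate}
\item $p\geq 2(n+1)$, $\zeta_p\notin F$, the extension $F/F^+$ is unramified at
all finite places, and $G$ is quasi-split at all finite places;
\item $\rho$ is unramified outside a finite set $S$ of places of $F^+$ which
split in $F$;
\item $\overline\rho|_{\Gal_{F(\zeta_p)}}$ is absolutely irreducible, and
$\overline\rho$ arises from a mod $p$ eigenform on $G$ of level hyperspecial
outside $S$;
\item the restrictions $\rho|_{\Gal_{K_v}}$, for $v\mid p$, are trianguline, with
a non-degenerate arithmetic parameter $(\delta_{v,i})$.
\end{enumerate}
Then, after a finite extension of $L$, the representation $\rho$ is attached to a
finite slope eigenform on $G$ with character $(\delta_{v,i}\varepsilon^{i-1})$. In
other words, $\rho$ comes from a point of the extended eigenvariety.

The same holds for any $n$ satisfying the following condition.
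\begin{itemize}
\item[$(\mathrm{PD}_n)$] Every $n$-dimensional potentially crystalline
representation of $\Gal_{K_v}$, $v\mid p$, with Hodge--Tate weights
$\{0,\ldots,n-1\}$ at each embedding is potentially diagonalizable.
\end{itemize}
\end{introthm}

Condition $(\mathrm{PD}_2)$ holds for $p>2$ by work of Kisin and Gee
\cite[Lemma 4.4.1]{GK}. Condition $(\mathrm{PD}_3)$ holds for $p\geq5$ by a recent
theorem of Bartlett, Le Hung and Levin \cite[Theorem 1.1]{BLL}. The fields $K_v$
in Theorem~\ref{thm:B} are arbitrary, and so is the ramification of $\rho$ at $S$.
As far as we know, it is the first modularity theorem of this kind in dimension
greater than two.

\begin{introcor}\label{cor:C}
Let $n=2$, suppose that $p$ splits completely in $F^+$, and let $\rho$ be
conjugate self-dual as above and satisfy \textup{(1)--(3)}. After a finite
extension of $L$, the following are equivalent:
\begin{enumerate}
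\item[(a)] $\rho$ is attached to an overconvergent eigenform of non-degenerate
weight;
\item[(b)] $\rho$ is attached to a finite slope eigenform of non-degenerate
weight;
\item[(c)] $\rho$ is trianguline above $p$, with non-degenerate parameter.
\end{enumerate}
\end{introcor}

Theorem~\ref{thm:A} is related to the spectral halo theorem of Liu, Wan and Xiao
\cite{LWX}, and to its Hilbert analogue by Ren and Zhao \cite{RZ}. We use the
estimate for $U_p$ in the Mahler basis discovered in \cite{LWX}. There it is
shown to be sharp by means of classical forms and the Atkin--Lehner involution. We
give a local proof of sharpness, which applies to an individual vector in any
unitary representation. It produces a cone that $U_p$ preserves, and on which the
powers of $U_p$ decay at most exponentially. In characteristic $p$ one can also
enlarge the radius of overconvergence of a vector without changing its Hecke
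eigenvalues, and this moves every overconvergent vector into such a cone.

For Theorem~\ref{thm:B} we keep Bellovin's idea of deforming to characteristic $0$
points of minimal regular weight and very ramified nebentypus; see also
\cite{JN2}. We do not construct a patched eigenvariety or an integral model of the
trianguline variety. Instead we work with the patched completed cohomology of
\cite{CEGGPS} and \cite{BHS}. The approximating eigenvectors are equicontinuous,
so they have a limit in characteristic $p$. This treats weights which involve the
same variable at all places above $p$. We then give each place its own variable
and use analytic continuation.

These results do not settle the characteristic $p$ conjecture in general. We do
not know whether Theorem~\ref{thm:A} extends beyond products of $\GL_2(\Q_p)$.
Theorem~\ref{thm:B} says nothing about non-arithmetic weights, and it is
conditional for $n\geq4$. Its hypotheses force $[F^+:\Q]$ to be even, so it does
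not formally contain the theorem of \cite{Bel3} over $\Q$.

The paper is organized as follows. In section~\ref{sec:tri} we approximate
trianguline representations over $L$ by potentially crystalline ones. In
section~\ref{sec:oc} we define overconvergent vectors and study them in families.
Section~\ref{sec:slope} proves Theorem~\ref{thm:A}, and section~\ref{sec:patch}
proves Theorem~\ref{thm:B} and Corollary~\ref{cor:C}.

\subsection*{Notation}
The prime $p$ is odd. We write $L=\F(\!(t)\!)$ with $\F$ finite, $W=W(\F)$, and
$\val$ for the valuation with $\val(t)=1$. Uniformizers correspond to geometric
Frobenius elements. The cyclotomic character $\varepsilon$ has Hodge--Tate weight
$-1$. For each $v\in S$ and each $v\mid p$ we fix a place of $F$ above $v$, and
use it to identify $G(F_v^+)$ with $\GL_n(F_v^+)$. An automorphic representation
$\pi$ has Weil--Deligne representation
$\mathrm{rec}(\pi_v\otimes|\det|^{(1-n)/2})$ at such a place. Banach spaces over
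$L$ have norms with values in $|L|$.

\section{Trianguline representations and their lifts}\label{sec:tri}

\subsection{$(\varphi,\Gamma)$-modules over pseudorigid spaces}
Let $K/\Q_p$ be finite. Bellovin \cite{Bel1} attaches a projective
$(\varphi,\Gamma_K)$-module $D_\rig(\rho)$ to a representation $\rho$ of $\Gal_K$
over a pseudoaffinoid algebra, compatibly with base change. We call $\rho$
\emph{trianguline with parameter $(\delta_1,\ldots,\delta_n)$} if $D_\rig(\rho)$
has an increasing filtration whose $i$th graded piece is the rank-one module
attached to the character $\delta_i$ of $K^\times$. We need three facts.
\begin{enumerate}
\item[(R1)] The Herr complex of a projective $(\varphi,\Gamma_K)$-module is
perfect of amplitude $[0,2]$, and commutes with base change \cite{Bel2}.
\item[(R2)] Over $L$, the group $H^2(\delta)$ vanishes unless $\delta=\varepsilon$
\cite{Bel2}.
\item[(R3)] The functor $D_\rig$ is formally smooth: a deformation of
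$D_\rig(\rho)$ along a square-zero extension of the coefficients comes from a
deformation of $\rho$ \cite[\S2.3]{Bel3}.
\end{enumerate}

\subsection{Approximation in characteristic $0$}\label{ss:approx}
Fix a non-zero $s\in t\cO_L$ and a lift $\tilde s\in tW[\![t]\!]$. Put
\[ \cO_m:=W[\![t]\!]/\bigl(\Phi_{p^m}(1+\tilde s)\bigr), \]
where $\Phi_{p^m}$ is the cyclotomic polynomial. The series
$\Phi_{p^m}(1+\tilde s)$ has constant term $p$. So $\cO_m$ is the ring of integers
of a $p$-adic field, with uniformizer $t$, and
\[ \cO_m/p=\cO_L/t^{e_m},\qquad e_m:=(p-1)p^{m-1}\val(s). \]
Congruences between the two characteristics are always understood through this
identification.

Let $\rho:\Gal_K\to\GL_n(\cO_L)$ be trianguline with parameter $(\delta_i)$, and
put $\xi_i:=\delta_i\varepsilon^{i-1}$. Assume that
\begin{equation}\label{eq:onevar}
\xi_i(x)=\overline\xi_i(x)\,(1+s)^{\lambda_i(x)}\qquad(x\in\cO_K^\times),
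\end{equation}
where $\overline\xi_i$ takes values in $\F^\times$ and the homomorphisms
$\lambda_i:\cO_K^\times\to\Z_p$ are pairwise distinct. We lift $\xi_i$ to a
character $\tilde\xi_i:K^\times\to W[\![t]\!][1/t]^\times$. On units we take
$[\overline\xi_i](1+\tilde s)^{\lambda_i}$. On a fixed uniformizer we take a lift
which is a power of $t$ times a unit of $W[\![t]\!]$. Let $\xi_{m,i}$ be the
specialization of $\tilde\xi_i$ to $\cO_m[1/t]$. It is a smooth character.

\begin{prop}\label{prop:approx}
There is an integer $N$ such that, for all large $m$, there is a representation
$\rho_m:\Gal_K\to\GL_n(\cO_m)$ with the following properties:
\begin{enumerate}
\item $\rho_m\equiv\rho\pmod{t^{e_m-N}}$;
\item $\rho_m$ is potentially crystalline, with Hodge--Tate weights
$\{0,\ldots,n-1\}$ at each embedding;
\item its Weil--Deligne representation is $\bigoplus_i\xi_{m,i}|\cdot|_K^{1-i}$,
and the summands are pairwise distinct on inertia.
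\end{enumerate}
\end{prop}

\begin{proof}
Put $A_N:=W[\![t]\!]\langle p/t^N\rangle$ and $B_N:=A_N[1/t]$. Then $B_N/p=L$, and
the spaces $\Spa B_N$ form a basis of neighborhoods of the point $\{p=0\}$. We
increase $N$ freely. Put $\tilde\delta_i:=\tilde\xi_i\varepsilon^{1-i}$.

We first lift $D_\rig(\rho)$ to a trianguline module $\tilde D$ over $B_N$ with
parameter $(\tilde\delta_i)$. Suppose that the first $i-1$ steps of the filtration
have been lifted to $\tilde D_{i-1}$, and let $C$ be the Herr complex of
$\tilde D_{i-1}(\tilde\delta_i^{-1})$. For $j<i$, the character
$\delta_j/\delta_i$ has infinite order on units, so it is not $\varepsilon$. By
(R1) and (R2), the module $H^2(C)$ is finite and has zero fiber at $p=0$. It
therefore vanishes after increasing $N$. Then $H^1(C)\to H^1(C\otimes L)$ is
surjective, and the next extension class lifts.

Next we show that $\tilde D$ comes from a Galois representation. Write the framed
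deformation ring of $\overline\rho$ as $W[\![X_1,\ldots,X_r]\!]/J$. Let
$\mathcal Y$ be the affinoid over $B_N$ defined by $|X_i|\leq|t|$ and the ideal
$J$. It carries a universal lift $\rho^\univ$. By (R1), the Herr complex of
$\Hom(\tilde D,D_\rig(\rho^\univ))$ is represented by a complex
$P^0\to P^1\to P^2$ of vector bundles on $\mathcal Y$. So morphisms
$\tilde D\to D_\rig(\rho^\univ)$ are parametrized by a closed subspace
$\mathcal Z$ of the total space of $P^0$. The pair $(\rho,\mathrm{id})$ is an
$L$-point $z$ of $\mathcal Z$. An infinitesimal deformation of $z$ is a framed
deformation $\rho'$ of $\rho$, together with an isomorphism from the base change
of $\tilde D$ to $D_\rig(\rho')$ which lifts the identity. By (R3), the map
$\mathcal Z\to\Spa B_N$ is formally smooth at $z$.

It follows that, near $z$, the space $\mathcal Z$ is cut out of a polydisc over
$B_N$ by equations whose Jacobian has full rank at $z$. Lift the coordinates of
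$z$ to $W[\![t]\!]$. At this lift the equations take values in $pB_N$, and these
values become arbitrarily $t$-adically small as $N$ increases. Newton's method
gives a section through $z$. We obtain a representation
$\tilde\rho:\Gal_K\to\GL_n(A_N)$ lifting $\rho$, and a morphism
$\tilde D\to D_\rig(\tilde\rho)$ which is an isomorphism modulo $p$. After
increasing $N$, this morphism is an isomorphism on a closed annulus whose Frobenius
translates cover a half-open one. It is therefore an isomorphism.

For $e_m>N$, let $\rho_m$ be the image of $\tilde\rho$ under $A_N\to\cO_m$. The
element $p/t^N$ maps to $0$ in $\cO_L$, and to an element of valuation $e_m-N$ in
$\cO_m$. This gives (1). The representation $\rho_m$ is trianguline with parameter
$(\xi_{m,i}\varepsilon^{1-i})$. These characters are locally algebraic, and their
Hodge--Tate weights increase strictly. So $\rho_m$ is de Rham
(\cite[Proposition 2.3.4]{BC}, and \cite[\S2]{HS} for general $K$), and its
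Weil--Deligne representation has the constituents listed in (3). They are distinct
on inertia for large $m$, because the $\lambda_i$ are distinct. In particular the
monodromy operator vanishes.
\end{proof}

At the places away from $p$, flatness is enough. Let $\overline\cO_m$ be the
integral closure of $\cO_m$ in an algebraic closure of its fraction field.

\begin{lemma}\label{lem:flat}
Let $\cO$ be the ring of Witt vectors of a subfield of $\F$. Let $R'$ be a
complete noetherian local $\cO$-algebra with the same residue field as $\cO$,
which is Cohen--Macaulay and flat over $\cO$. Let $x:R'\to\cO_L$ be a local
homomorphism. There is an integer $d\geq1$ such that, for every $m$, there is a
local homomorphism $x_m:R'\to\overline\cO_m$ congruent to $x$ modulo
$t^{\lfloor e_m/d\rfloor}$.
\end{lemma}

\begin{proof}
The ring $R'$ is free, of some finite rank $d$, over a subring
$\cO[\![z_1,\ldots,z_a]\!]$. Lift the elements $x(z_i)$ modulo $t^{e_m}$ to
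$\cO_m$, and let $C$ be the resulting base change of $R'$. It is free of rank $d$
over $\cO_m$, and $x$ induces a surjection $C\to\cO_m/t^{e_m}$. Call its kernel
$I$. The norm of every element of $I$ is divisible by $t^{e_m}$, and this remains
true after an unramified extension of scalars.

Suppose that each of the finitely many points $C\to\overline\cO_m$ sends some
element of $I$ to an element of valuation less than $e_m/d$. A generic linear
combination of generators of $I$, over a large unramified extension, has valuation
less than $e_m/d$ at all of these points. Its norm has valuation less than $e_m$,
which is a contradiction. So some point sends all of $I$ to elements of valuation
at least $e_m/d$.
\end{proof}

\section{Overconvergent vectors}\label{sec:oc}

\subsection{Definitions}
Put $G_p:=\prod_{v\mid p}\GL_n(K_v)$ and $G_0:=\prod_{v\mid p}\GL_n(\cO_{K_v})$.
Let $G(k)\subset G_0$ be the kernel of reduction modulo $p^k$. Let $T$ be the
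diagonal torus, let $T_0:=T\cap G_0$, and let $N_0\subset G_0$ be the upper
triangular unipotent subgroup. The upper triangular pro-$p$ Iwahori subgroup
factors as $I_1=\overline N_1T_1N_0$.

Put $T^+:=\{z\in T\mid zN_0z^{-1}\subset N_0\}$. This monoid acts on the
$N_0$-invariants of any representation of $G_p$, through
\[ U_zf:=\sum_{\nu\in N_0/zN_0z^{-1}}\nu zf. \]
We write $U:=U_{z_0}$, where $z_0=\diag(p^{n-1},\ldots,p,1)$ at every place.

Let $\Pi$ be a unitary Banach representation of $G_p$. For a character $\kappa$ of
$T_0$, let $\Pi^\kappa$ be the space of vectors which are fixed by $N_0$ and on
which $T_0$ acts by $\kappa$. For $f\in\Pi$, put
\[ \omega_k(f):=\inf_{g\in G(k)}\val(gf-f). \]

\begin{definition}
A vector $f\in\Pi^\kappa$ is \emph{overconvergent of weight $\kappa$} if
$\liminf_k p^{-k}\omega_k(f)>0$. Let $\xi$ be a character of $T$ which extends
$\kappa$. A non-zero overconvergent vector $f$ is a \emph{finite slope eigenvector
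with character $\xi$} if $U_zf=\xi(z)f$ for all $z\in T^+$.
\end{definition}

The growth condition is the super-H\"older condition of Berger and Rozensztajn
\cite{BR}. Over $L$ it is equivalent to exponential decay of Mahler coefficients,
which is the notion of local analyticity used in \cite{JN1} and \cite{Por}.

For a tame level $U^p$, put
$X:=G(F^+)\backslash G(\mathbf A_{F^+,f})/U^p$. We always take $U^p$ small enough
that $G_0$ acts freely on $X$. It has finitely many orbits. An
\emph{overconvergent form}, or a \emph{finite slope eigenform}, is a vector of the
corresponding kind in the space $C(X,L)$ of continuous functions. The Hecke
eigensystems of finite slope eigenforms are the characteristic $p$ points of the
extended eigenvariety of \cite{JN1}, which is built from the dual modules of
distributions.

\begin{lemma}\label{lem:radius}
Let $f\in\Pi^\kappa$. Suppose that there is $c>0$ such that
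$\val(\kappa(h)-1)\geq cp^k$ for all $k\geq1$ and $h\in T_0\cap G(k)$.
\begin{enumerate}
\item For $k\geq n$, we have
$\omega_k(Uf)\geq\min\{\omega_{k+1}(f),\ cp^k+\val(f)\}$.
\item Suppose that $f$ is overconvergent and that $Uf=\alpha f$ for a non-zero
scalar $\alpha$ of valuation $a$. Then $\omega_k(f)\geq\val(f)+cp^k-a$, for all
$k\geq n$ such that $c(p-1)p^k\geq a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\in G(k)$ and $\nu\in N_0$. Write $\nu^{-1}g\nu=\overline\nu h\nu'$ for the
Iwahori decomposition in $G(k)$. Then $z_0^{-1}\nu'z_0\in N_0$, and
$g':=z_0^{-1}\overline\nu z_0$ lies in $G(k+1)$. Hence
$g\nu z_0f=\kappa(h)\nu z_0g'f$, which gives (1). Iterating (1), we find that
\[ \omega_k(f)\geq\min\Bigl\{\omega_{k+j}(f)-ja,\ \val(f)+\min_{0\leq i<j}
\bigl(cp^{k+i}-(i+1)a\bigr)\Bigr\}. \]
The first term tends to infinity with $j$, and the inner minimum is attained at
$i=0$. This gives (2).
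\end{proof}

Since $T_0\cap G(k)=(T_0\cap G(1))^{p^{k-1}}$, every weight with values in
$L^\times$ satisfies the hypothesis with $c=1/p$. So does every character of
finite order with values in $\cO_m^\times$, because
$\val(\zeta^{p^j}-1)\geq p^j\val(\zeta-1)$ for a $p$-power root of unity $\zeta$.

\subsection{Families}
Let $S_\infty\to R_\infty$ be a local homomorphism of complete noetherian local
rings with finite residue field. Let $M$ be a compact $R_\infty[G_p]$-module which
is finite projective over $S_\infty[\![G_0]\!]$. For a continuous homomorphism $x$
from $R_\infty$ to a Banach algebra $A$, put
\[ \Pi_x:=\Hom^{\cts}_{S_\infty}(M,A). \]
This is a unitary representation of $G_p$ with a commuting action of $R_\infty$.
Since $M$ is free over the local ring $S_\infty[\![I_1]\!]$, we have
$\Pi_x\cong C(I_1,A)^h$ as representations of $I_1$, for some $h$. When $A$ is a
field, we say that $(x,\xi)$ \emph{occurs} in $M$ if $\Pi_x$ contains a finite
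slope eigenvector with character $\xi$ on which $R_\infty$ acts through $x$.

\begin{lemma}\label{lem:closed}
Let $A$ be a reduced affinoid algebra over $L$, and let $x:R_\infty\to A$ and
$\xi:T\to A^\times$ be continuous. The set of points $y$ of $\mathrm{Sp}\,A$ such
that $(x_y,\xi_y)$ occurs in $M$ is Zariski-closed.
\end{lemma}

\begin{proof}
Give $A$ its spectral valuation, and choose $c>0$ as in Lemma~\ref{lem:radius}.
The vectors of $\Pi_x$ which are fixed by $N_0$, and on which $T_1$ acts by $\xi$,
are identified with $C(\overline N_1,A)^h$. For $0<r<c$, let $E_r$ be the Banach
module of such vectors with $\omega_k(f)-rp^k\to\infty$.

Let $o_k(f)$ be the infimum of $\val(f(a)-f(b))$, over pairs $a,b\in\overline N_1$
in the same coset of $G(k)$. The Iwahori decomposition gives
\[ o_k(f)\geq\omega_k(f)\geq\min\{o_k(f),\ cp^k+\val(f)\}. \]
Choose nested sets $\Sigma_k$ of representatives for
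$\overline N_1/(\overline N_1\cap G(k))$. For
$a\in\Sigma_{k+1}\smallsetminus\Sigma_k$, let $a^-\in\Sigma_k$ represent the same
coset modulo $G(k)$. The values of $f$ on $\Sigma_1$ and the differences
$f(a)-f(a^-)$ are coordinates on $E_r$. They identify it with a weighted space of
null sequences. Hence $E_r$ is potentially orthonormalizable, its formation
commutes with specialization, and $E_{r'}\to E_r$ is compact for $r<r'<c$.

By Lemma~\ref{lem:radius}(1), $U$ maps $E_r$ continuously to $E_{r'}$ for some
$r'>r$. So $U$ is compact on $E_r$. By Lemma~\ref{lem:radius}(2), every finite
slope eigenvector at a point $y$ lies in the fiber of $E_r$ at $y$.

Write $\xi(z_0)^{-1}U=U'+\iota\pi$, with $\|U'\|<1$, $\pi:E_r\to A^d$ and
$\iota:A^d\to E_r$. Put $j:=(1-U')^{-1}\iota$. In every fiber, $j$ identifies the
kernel of $\pi j-1$ with the $\xi(z_0)$-eigenspace of $U$. The remaining
conditions say that $j(u)$ is an eigenvector for $R_\infty$ and for the other
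$U_z$. Evaluating them at points of $I_1$ gives linear equations in $u$, with
coefficients in $A$. We thus have a system of linear equations over $A$ in $d$
unknowns, and $(x_y,\xi_y)$ occurs exactly when the system has a non-zero solution
at $y$. This is the vanishing of all its $d\times d$ minors.
\end{proof}

\section{Overconvergent eigenforms have finite slope}\label{sec:slope}

Throughout this section $p\geq5$. We begin with a single place. A unitary Banach
representation over $L$ is \emph{admissible} if the reduction of its unit ball is
an admissible smooth representation.

\begin{thm}\label{thm:local}
Let $\Pi$ be an admissible unitary Banach representation of $\GL_2(\Q_p)$ over
$L$. Suppose that $\Pi$ contains a non-zero overconvergent vector of
non-degenerate weight $\kappa$. Then, after a finite extension of $L$, it contains
a finite slope eigenvector. Its weight is $\kappa$ times a power of the character
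$\diag(a,d)\mapsto a/d\bmod p$.
\end{thm}

\subsection{Mahler expansions}
Let $\Pi$ be any unitary Banach representation of $\GL_2(\Q_p)$ over $L$. Put
\[ u(b):=\begin{pmatrix}1&b\\0&1\end{pmatrix},\quad
\overline u(b):=\begin{pmatrix}1&0\\b&1\end{pmatrix},\quad
z:=\begin{pmatrix}p&0\\0&1\end{pmatrix},\quad Y:=\overline u(p)-1. \]
Then $U=\sum_{b=0}^{p-1}u(b)z$. Since $L$ has characteristic $p$, we have
$Yz=zY^p$.

Put $\theta(a):=\kappa(\diag(a,a^{-1}))$ and $w:=\theta(1+p)-1$. Non-degeneracy
means that $w\neq0$, and we have $|w|<1$. For $0<r\leq1$, define
\[ \|f\|_r:=\sup_{m\geq0}|Y^mf|\,|w|^{-rm}. \]
We have $Y^{p^k}=\overline u(p^{k+1})-1$, and $|Y^mf|$ is non-increasing in $m$.
By the Iwahori decomposition, a vector $f\in\Pi^\kappa$ is therefore
overconvergent if and only if $\|f\|_r$ is finite for some $r$.

\begin{lemma}\label{lem:translate}
Let $g\in\Pi$ be fixed by $u(p\Z_p)$, and suppose that $T_0$ acts on $g$ by
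$\kappa$. For $b\in\Z_p$, we have
\[ Y^mu(b)g=u(b)\sum_{j\geq0}c_{m,j}(b)Y^jg, \]
where $c_{m,j}(b)\in\cO_L$ and, for $j\leq m$,
\[ c_{m,j}(b)\equiv\binom mj(-bw)^{m-j}\pmod{w^{m-j+1}}. \]
In particular $\|u(b)g\|_r\leq\|g\|_r$ for $0<r\leq1$.
\end{lemma}

\begin{proof}
Filter $C(\Z_p,\F_p)$ by degree with respect to the basis $\binom xj$. The
filtration is multiplicative, and $\binom xi\binom xj$ has leading term
$\binom{i+j}j\binom x{i+j}$. Suppose that $\ell:\Z_p\to\Z_p$ and $c\in\Z_p$
satisfy
\[ \ell(x+p^iy)\equiv\ell(x)+cp^iy\pmod{p^{i+1}}\qquad(i\geq0,\ x,y\in\Z_p). \]
The $i$th $p$-adic digit of $x$ is $\binom x{p^i}$ modulo $p$. The $i$th digit of
$\ell(x)$ is $c$ times this, plus a function of $x\bmod p^i$, and such a function
has degree less than $p^i$. By Lucas's theorem,
\begin{equation}\label{eq:lucas}
\binom{\ell(x)}j=c^j\binom xj+(\text{terms of degree less than }j).
\end{equation}

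Put $a=1-pbx$. A matrix computation gives
\[ \overline u(px)u(b)=u(b)\,\overline u(px/a)\diag(a,a^{-1})\,u(-pb^2x/a). \]
We also have $\overline u(px)g=\sum_j\binom xjY^jg$. So we may take $c_{m,j}(b)$
to be the $m$th Mahler coefficient of
\[ \theta(a)\binom{x/a}j=\sum_{i\geq0}w^i\binom{\ell(x)}i\binom{x/a}j,
\qquad \ell(x):=\frac{\log(1-pbx)}{\log(1+p)}. \]
Formula \eqref{eq:lucas} applies to $\ell$ with $c=-b$, and to $x\mapsto x/a$ with
$c=1$. The coefficient of $w^i$ therefore has degree at most $i+j$, with leading
coefficient $(-b)^i\binom{i+j}j$.
\end{proof}

\begin{lemma}\label{lem:improve}
Let $f\in\Pi^\kappa$ be non-zero, with $\|f\|_r<\infty$. Some $\F_p$-linear
combination $f'$ of translates of $f$ is non-zero, satisfies
$\|f'\|_1\leq\|f\|_r$, and lies in $\Pi^{\kappa'}$. Here $\kappa'$ is $\kappa$
times a power of $\diag(a,d)\mapsto a/d\bmod p$.
\end{lemma}

\begin{proof}
Put $r'=\min(pr,1)$ and $g=zf$. Then $\|g\|_{r'}\leq\|f\|_r$, and $g$ is fixed by
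$u(p\Z_p)$. So $g$ is killed by $(u(1)-1)^p$. Let $j$ be maximal such that
$f':=(u(1)-1)^jg$ is non-zero. Then $f'$ is fixed by $N_0$. The element
$\diag(a,d)\in T_0$ conjugates $u(1)$ to $u(1)^{a/d}$, so it acts on $f'$ by
$(a/d)^j\kappa(\diag(a,d))$. By Lemma~\ref{lem:translate}, we have
$\|f'\|_{r'}\leq\|f\|_r$. The new weight has the same $w$, and we repeat the
construction until $r'=1$.
\end{proof}

\subsection{An invariant cone}
Write $\|\cdot\|$ for $\|\cdot\|_1$, and let $E$ be the Banach space of vectors
$f\in\Pi^\kappa$ with $\|f\|<\infty$. Define a second norm on $E$ by
\[ \|f\|_*:=\|zf\|=\sup_{m\geq0}|Y^mf|\,|w|^{-\lfloor m/p\rfloor}. \]
Lemma~\ref{lem:translate} and the definitions give
\begin{equation}\label{eq:hodge}
\|Uf\|\leq\|f\|_*\leq\|f\|^{1/p}\,|f|^{1-1/p}.
\end{equation}
The first inequality is the Hodge bound of \cite{LWX}.

For $k\geq1$, put $\lambda_k:=|w|^{(p-1)k}$ and
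\[ C_k:=\{f\in E\smallsetminus\{0\}\mid |Y^mf|=\|f\|\,|w|^m
\text{ for some }m<pk\}. \]
The valuation is discrete, so every non-zero $f\in E$ lies in $C_k$ for all large
$k$. We call $k$ \emph{good} if the reduction $\overline\theta$ of $\theta$ is not
the character $a\mapsto a^{2k-1}$ of $\F_p^\times$. Since $p\geq5$, at least one
of any two consecutive integers is good.

\begin{prop}\label{prop:cone}
If $k$ is good and $f\in C_k$, then $Uf\in C_k$ and
$\|Uf\|=\|f\|_*\geq\lambda_k\|f\|$.
\end{prop}

\begin{proof}
The inequality holds because $m-\lfloor m/p\rfloor\leq(p-1)k$ for $m<pk$. Scale
$f$ so that $\|f\|_*=1$; then $\|f\|\leq\lambda_k^{-1}$. Let $\overline\Pi$ be the
reduction of the unit ball of $\Pi$. Let $\phi_j\in\overline\Pi$ be the class of
\[ w^{-j}Y^jzf=w^{-j}zY^{pj}f. \]
The $\phi_j$ are not all zero. The displayed vector has norm at most
$\|f\|\,|w|^{(p-1)j}$, so $\phi_j=0$ for $j>k$.

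Define linear maps $\phi,\Phi:\F_p[y]\to\overline\Pi$ by letting $\phi(y^j)$ be
$\phi_j$ and letting $\Phi(y^m)$ be the class of $w^{-m}Y^mUf$. By
Lemma~\ref{lem:translate},
\begin{equation}\label{eq:trace}
\Phi(P)=\sum_{b=0}^{p-1}u(b)\,\phi\bigl(P(y-b)\bigr).
\end{equation}
It suffices to find $P$ of degree less than $pk$ with $\Phi(P)\neq0$.

Suppose first that $\phi_k=0$. Then $\phi$ factors through $\F_p[y]/y^k$. Choose
$j<k$ with $\phi_j\neq0$. There is a polynomial $P$ of degree less than $pk$ which
is congruent to $y^j$ modulo $y^k$, and to $0$ modulo $(y+b)^k$ for all
$b\in\F_p^\times$. Then $\Phi(P)=\phi_j\neq0$.

Now suppose that $\phi_k\neq0$. This forces $\|f\|=\lambda_k^{-1}$. The index $m$
in the definition of $C_k$ then satisfies $m-\lfloor m/p\rfloor\geq(p-1)k$, so
$m=pk-1$. Thus $|Y^{pk-1}f|=|w|^{k-1}$, while $|Y^{pk+1}f|\leq|w|^{k+1}$. In terms
of $Y':=zYz^{-1}=\overline u(1)-1$, this says that
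\begin{equation}\label{eq:tie}
(Y')^{p-1}\phi_{k-1}\neq0,\qquad Y'\phi_k=0.
\end{equation}
Take $P=(y^p-y)^k/y$. Expanding each $P(y-b)$ modulo $y^{k+1}$ gives
\[ (-1)^k\Phi(P)=\phi_{k-1}-\psi,\qquad
\psi:=\sum_{b=1}^{p-1}b^{-1}u(b)\phi_k. \]
By \eqref{eq:tie}, it remains to show that $(Y')^{p-1}\psi=0$.

Lemma~\ref{lem:translate}, applied with $b\in p\Z_p$, shows that $u(p\Z_p)$ fixes
$\phi_k$. By \eqref{eq:tie}, so does $\overline u(\Z_p)$. The element
$\diag(a,d)\in T_0$ conjugates $Y$ to $(1+Y)^{d/a}-1$. So it acts on $\phi_k$
through the character
\[ \chi(a,d):=\overline\kappa(a,d)\,(d/a)^k. \]
Hence $\phi_k$ generates a quotient of the principal series of $\GL_2(\F_p)$
induced from the character $\chi$ of the lower Borel subgroup.

On this principal series, $(Y')^{p-1}$ acts as $\sum_{c\in\F_p}\overline u(c)$.
So $(Y')^{p-1}\psi$ is the image of a vector of the principal series which is
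fixed by $\overline u(\F_p)$, and on which the torus acts by $\chi(a,d)\,a/d$. The
$\overline u(\F_p)$-invariants of the principal series afford the characters
$\chi(a,d)$ and $\chi(d,a)$. The first of these differs from $\chi(a,d)\,a/d$. The
second equals it only if $\overline\theta(a)=a^{2k-1}$, and this is excluded
because $k$ is good. So the vector is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemma~\ref{lem:improve}, we may assume that $E\neq0$. For each $\ell$, the
image of the unit ball of $E$ in the unit ball of $\Pi$ modulo $t^\ell$ is fixed
by an open subgroup. By admissibility this image is finite. So the unit ball of
$E$ is precompact for $|\cdot|$, and \eqref{eq:hodge} shows that $U$ is compact on
$E$.

Choose a non-zero $f\in E$ and a good $k$ with $f\in C_k$. By
Proposition~\ref{prop:cone}, we have $\|U^jf\|\geq\lambda_k^j\|f\|$ for all $j$.
So $U$ has positive spectral radius. By Riesz theory \cite{Ser}, it has a non-zero
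eigenvalue after a finite extension of $L$, with finite-dimensional eigenspace.
After a further extension, the center has an eigenvector in this eigenspace.
\end{proof}

\subsection{Slope projectors}
When there are several places above $p$, a Hecke eigenspace is not admissible for
any single factor. We therefore need projectors whose norms do not depend on the
level at the other places. The next proposition is a form of Katz's Hodge--Newton
decomposition \cite{Kat}. Let $I=T_0I_1$ be the Iwahori subgroup.

\begin{prop}\label{prop:proj}
Suppose that $\Pi$ is isometrically isomorphic to $C(I,L)^h$ as a representation
of $I$, and let $k$ be good. Let $e$ be the Riesz projector of $U$ on $E$ for the
eigenvalues of absolute value at least $\lambda:=\lambda_k$. Then $\|e\|\leq1$,
$\|U^{-1}e\|\leq\lambda^{-1}$, and $\|ef\|=\|f\|$ for all $f\in C_k$.
\end{prop}

\begin{proof}
A vector $f\in\Pi^\kappa$ is determined by the continuous function
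$x\mapsto f(\overline u(px))\in L^h$, and this function is arbitrary. Write its
Mahler coefficients $(Y^mf)(1)$ as $w^mf_m$.

For $g\in I$, the vector $gY^mf$ has the form $\sum_jd_{m,j}Y^jf$, with
$d_{m,j}\in w^{\max(m-j,0)}\cO_L$. For $g\in N_0$ this is
Lemma~\ref{lem:translate}, and for $g\in T_0$ or $g\in\overline N_1$ it is clear.
Evaluating at $1$, we find that
\[ \|f\|=\sup_m|f_m|,\qquad \|f\|_*=\sup_m\sigma_m|f_m|,\qquad
\sigma_m:=|w|^{m-\lfloor m/p\rfloor}. \]
We also find that a non-zero $f$ lies in $C_k$ if and only if $|f_m|=\|f\|$ for
some $m<pk$.

We regard the entries of the $f_m$ as coordinates, and give the entries of $f_m$
the weight $\sigma_m$. The weights are non-increasing, and
$\sigma_{pk-1}=\sigma_{pk}=\lambda$. For a finite set $J$ of coordinates, let
$\sigma_J$ be the product of their weights. Given a $\|\cdot\|$-orthonormal basis
of a finite-dimensional subspace $Q$, its volume for $\|\cdot\|_*$ is
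$\max_J\sigma_J|Q_J|$, where the $Q_J$ are its maximal minors.

Let $J_0$ consist of the $d:=pkh$ coordinates with $m<pk$, and put
$\Delta:=\sigma_{J_0}$. Suppose that $Q$ has dimension $d$ and is contained in
$C_k\cup\{0\}$. Then $|Q_{J_0}|=1$. By Proposition~\ref{prop:cone}, the subspace
$UQ$ has the same properties, and $U:Q\to UQ$ multiplies volumes by $\Delta$. The
coordinate subspace defined by $J_0$ is one such $Q$.

Put $E':=eE$ and $E'':=\ker e$. The spectral radius of $U$ on $E''$ is less than
$\lambda$, so $E''$ does not meet $C_k$. If $f\in C_k$ and $\|g-f\|<\|f\|$, then
$g\in C_k$. Hence every $f\in C_k$ has norm $\|f\|$ in $E/E''$, and in particular
$\|ef\|\geq\|f\|$. The subspaces $U^jQ$ thus embed isometrically in $E/E''$. It
follows that $d':=\dim E'\geq d$, and that the $d$ largest eigenvalues of $U$ on
$E'$ have product of absolute value at least $\Delta$. Using \eqref{eq:hodge}, we
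get
\[ \Delta\lambda^{d'-d}\leq|\det(U|_{E'})|\leq\max_{|J|=d'}\sigma_J|E'_J|
\leq\Delta\lambda^{d'-d}. \]
So equality holds throughout. There is therefore a set $J$ with $|E'_J|=1$, which
contains every coordinate of weight greater than $\lambda$ and no coordinate of
weight less than $\lambda$. Equality of the volumes also gives
$\|Uf\|=\|f\|_*\geq\lambda\|f\|$ for $f\in E'$.

The vectors whose $J$-coordinates vanish form an orthogonal complement to $E'$,
and $U$ has norm at most $\lambda$ on it. With respect to this decomposition,
$U=\left(\begin{smallmatrix}A&B\\0&D\end{smallmatrix}\right)$, where
$\|A^{-1}\|\leq\lambda^{-1}$ and $\|B\|,\|D\|\leq\lambda$. The spectral radius of
$D$ is less than $\lambda$. Hence
\[ e=\begin{pmatrix}1&\sum_{j\geq0}A^{-j-1}BD^j\\0&0\end{pmatrix}, \]
which has norm at most $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Now let $G_p=\prod_{v\mid p}\GL_2(\Q_p)$ and $\Pi=C(X,L)$. We add a subscript $v$
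to the preceding notation. Let $f$ be a non-zero overconvergent Hecke eigenvector
of weight $\kappa$. For some $r>0$ and some $C$, we have
\[ \Bigl|\prod_vY_v^{m_v}f\Bigr|\leq C\prod_v|w_v|^{rm_v}
\qquad\text{for all }(m_v). \]
Apply Lemma~\ref{lem:improve} at one place after another. The operators used at
$v$ commute with the Hecke operators and with the other factors of $G_p$. So the
estimates in that lemma also apply to the vectors
$\prod_{v'\neq v}Y_{v'}^{m_{v'}}f$. After changing $\kappa$ as the theorem allows,
we may therefore assume that $f$ lies in the Banach space
\[ \mathcal E:=\Bigl\{g\in\Pi^\kappa\Bigm|\sup_{(m_v)}
\Bigl|\prod_vY_v^{m_v}g\Bigr|\prod_v|w_v|^{-m_v}<\infty\Bigr\}. \]
Inequality \eqref{eq:hodge} holds for this norm too, with $U=\prod_vU_v$. As in
the proof of Theorem~\ref{thm:local}, it follows that $U$ is compact on
$\mathcal E$.

Fix $v$ and a good integer $k$. Let $E_v$ be the space $E$ for $\Pi$, regarded as
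a representation of the factor at $v$ alone. Proposition~\ref{prop:proj} applies
to the invariants of $\Pi$ under any open subgroup of
$\prod_{v'\neq v}\GL_2(\Z_p)$. So it defines compatible operators $e_v$ and
$R_v:=U_v^{-1}e_v$ on the vectors of $E_v$ which are smooth at the other places.
Since $e_v=R_vU_v$, both are bounded from the norm $\|\cdot\|_*$ to the norm
$\|\cdot\|$.

The set $X$ is a finite union of copies of $G_0$. Given $g\in E_v$, make it
locally constant in the variables away from $v$, by evaluating at coset
representatives. This gives vectors $g_j\in E_v$ which are smooth at the other
places, satisfy $\|g_j\|\leq\|g\|$, and converge uniformly to $g$. By
\eqref{eq:hodge}, they converge to $g$ for $\|\cdot\|_*$. Hence $e_v$ and $R_v$
extend to $E_v$, with the same bounds. The extensions commute with the Hecke
operators and with the other factors of $G_p$, so they restrict to bounded
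operators on $\mathcal E$. If $g\in C_k$, then $g_j\in C_k$ and $\|g_j\|=\|g\|$
for large $j$, and therefore $e_vg\neq0$.

Order the places as $v_1,\ldots,v_d$. Choose good integers for them successively,
so that $f_0:=e_{v_d}\cdots e_{v_1}f\neq0$. For $j\geq1$, put
$f_j:=R_{v_d}^j\cdots R_{v_1}^jf$. These vectors have the same Hecke eigenvalues
as $f$, and their norms in $\mathcal E$ grow at most exponentially. Since $U_v$
commutes with $R_{v'}$ for $v'\neq v$, we have $U^jf_j=f_0$. So the compact
operator $U$ has positive spectral radius on the Hecke eigenspace of $f$ in
$\mathcal E$. After a finite extension of $L$, it has a non-zero eigenvalue there,
with finite-dimensional eigenspace. A common eigenvector in this eigenspace for
the $U_v$ and the center is the required eigenform. \qed

\section{Patching and modularity}\label{sec:patch}

\subsection{Set-up}
We assume the hypotheses of Theorem~\ref{thm:B}, including $(\mathrm{PD}_n)$. We
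enlarge $\F$ as needed and put $\cO:=W(\F)$. We enlarge $S$ so that it contains
the places above $p$ and at least one other place. For $v\in S$, let
$R_v^\square$ be the framed deformation ring of $\overline\rho_v$. For $v\nmid p$,
it is a flat local complete intersection over $\cO$ \cite[Theorem 2.5]{Sho}.

We take $U^p$ to be hyperspecial outside $S$, and small enough that $G_0$ acts
freely on $X$. For $v\in S$ with $v\nmid p$, we also require that $U_v$ fix a
non-zero vector in every generic representation whose parameter comes from a lift
of $\overline\rho_v$. This is possible because such lifts have only finitely many
inertial types. Let $\mathfrak m$ be the maximal ideal of the Hecke algebra
attached to $\overline\rho$.

Let $R^\univ$ be the universal ring for conjugate self-dual deformations of
$\overline\rho$ which are unramified outside $S$. Since $\overline\rho$ is
absolutely irreducible and $p$ is odd, the polarization of $\rho$ has the same
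sign as that of $\overline\rho$. So $\rho$ defines a point $R^\univ\to\cO_L$.

\subsection{Patched modules}
The group $\overline\rho(\Gal_{F(\zeta_p)})$ is adequate, because $p\geq2(n+1)$.
We may therefore apply the patching construction of \cite[\S2]{CEGGPS}, carried
out at all places above $p$ as in \cite[\S3.2]{BHS}. It gives the following.
\begin{enumerate}
\item[(P1)] There is a power series ring $S_\infty$ over $\cO$, with augmentation
ideal $\mathfrak a$, and a local homomorphism
$S_\infty\to R_\infty:=(\widehat\bigotimes_{v\in S}R_v^\square)
[\![x_1,\ldots,x_g]\!]$.
\item[(P2)] There is a compact $R_\infty[G_p]$-module $M_\infty$ which is finite
projective over $S_\infty[\![G_0]\!]$.
\item[(P3)] There is a surjection $R_\infty/\mathfrak a\to R^\univ$, compatible
with restriction to the decomposition groups at $S$. There is also a compatible
$G_p$-equivariant isomorphism from $M_\infty/\mathfrak a$ to the continuous dual
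of $C(X,\cO)_{\mathfrak m}$.
\end{enumerate}

The next proposition is a standard consequence of potential diagonalizability; it
follows the argument of \cite[\S5]{CEGGPS}.

\begin{prop}\label{prop:classical}
Let $y$ be a $\overline\Q_p$-point of $R_\infty$. Suppose that, for each
$v\mid p$, the representation $\rho_{y,v}$ is potentially crystalline with
Hodge--Tate weights $\{0,\ldots,n-1\}$ at each embedding. Suppose also that its
Weil--Deligne representation is $\bigoplus_i\xi_{v,i}|\cdot|^{1-i}$, with summands
pairwise distinct on inertia. Then $\Pi_y$ contains a non-zero smooth vector which
is fixed by $N_0$, on which $R_\infty$ acts through $y$, and on which each $U_z$
acts by $\xi(z)$, where $\xi=(\xi_{v,i})$.
\end{prop}

\begin{proof}
Let $\tau$ be the inertial type of $y$ above $p$, and let $\sigma$ be the
corresponding type for $G_0$. Let $R_\infty(\tau)$ be the potentially crystalline
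quotient of $R_\infty$ with this type and these weights. By
\cite[\S4]{CEGGPS}, a lattice $\sigma^\circ$ gives a patched module
$M_\infty(\sigma^\circ)$ which is zero or maximal Cohen--Macaulay over
$R_\infty(\tau)$. The Hecke algebra of $\sigma$ acts on its generic fiber through
the local Langlands correspondence. Its support is a union of irreducible
components, and we claim that every component occurs.

First, $\overline\rho$ has a potentially diagonalizable automorphic lift. Indeed,
as a representation of $I_1$, the module $C(X,\cO)_{\mathfrak m}$ is a non-zero
sum of copies of $C(I_1,\cO)$. So over $\overline\Q_p$ it contains an eigenvector
for an affine generic character of $I_1$. This gives an automorphic representation
of trivial weight which is supercuspidal above $p$ \cite{GR}. Its Galois
representation is potentially crystalline, with Hodge--Tate weights
$\{0,\ldots,n-1\}$. It is potentially diagonalizable by $(\mathrm{PD}_n)$.

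We now use \cite[Theorem 4.4.1]{BLGGT}. Under hypotheses (1)--(3) of
Theorem~\ref{thm:B}, and given a potentially diagonalizable automorphic lift, it
states the following. Choose a lift $r_v$ of $\overline\rho_v$ for each $v\in S$,
potentially diagonalizable and of regular weight if $v\mid p$. Then there is a
conjugate self-dual cuspidal automorphic lift of $\overline\rho$, unramified
outside $S$, whose restriction at each $v\in S$ lies on a common component with
$r_v$. Above $p$, these are the components of the potentially crystalline rings.

A geometric component of $R_\infty(\tau)[1/p]$ is determined by a choice of
components of the local rings. Choose each $r_v$ on the given local component and
on no other. By $(\mathrm{PD}_n)$, the theorem applies. The automorphic
representation it produces descends to $G$ \cite{Lab}, and it has $U^p$-invariants
by our choice of level. By (P3), it gives a point in the support of
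$M_\infty(\sigma^\circ)$ which lies on the given component. This point is smooth
on $R_\infty(\tau)[1/p]$. Above $p$, this is because the potentially crystalline
rings have regular generic fiber. Away from $p$, it follows from genericity and
\cite[Lemma 1.3.2]{BLGGT}. So the point lies on only one component, and the claim
follows.

In particular, $y$ lies in the support. As in the proof of
\cite[Theorem 4.35]{CEGGPS}, the $y$-eigenspace of $\Pi_y$ contains the
irreducible principal series $\pi$ attached to the Weil--Deligne representations
of $y$. With our normalizations, $\pi$ is the normalized induction of
$\xi\delta_B^{1/2}$, where $\delta_B$ is the modulus character. Its Jacquet module
therefore contains the character $\xi\delta_B$. By Casselman's canonical lifting,
$\pi^{N_0}$ contains a non-zero vector on which each $U_z$ acts by $\xi(z)$.
\end{proof}

\subsection{Modularity}
Let $x:R_\infty\to\cO_L$ be a local homomorphism. Suppose that $\rho_{x,v}$ is
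trianguline with parameter $(\delta_{v,i})$ for each $v\mid p$, and put
$\xi:=(\delta_{v,i}\varepsilon^{i-1})$. We do not assume that $x$ comes from a
global representation. In the next proposition, $L$ may also be replaced by any
finite extension.

\begin{prop}\label{prop:onevar}
Suppose that \eqref{eq:onevar} holds at every place $v\mid p$, with the same $s$.
Then $(x,\xi)$ occurs in $M_\infty$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:approx} at the places above $p$. Apply
Lemma~\ref{lem:flat} to the remaining factor
$(\widehat\bigotimes_{v\in S,\,v\nmid p}R_v^\square)[\![x_1,\ldots,x_g]\!]$ of
$R_\infty$. We obtain points $y_m:R_\infty\to\overline\cO_m$ which are congruent
to $x$ modulo $t^{\ell_m}$, where $\ell_m\to\infty$.

By Proposition~\ref{prop:classical}, there is a smooth eigenvector
$f_m\in\Pi_{y_m}$ with character $\xi_m=(\xi_{m,v,i})$. We scale it so that
$\val(f_m)=0$. It is then a map from $M_\infty$ to the ring of integers $\cO_m'$
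of a finite extension of $\cO_m[1/t]$.

For $z\in T^+$, the eigenvalue $\xi_m(z)$ is integral, because $U_z$ has norm at
most $1$. By construction, it has the same valuation as $\xi(z)$ and is congruent
to $\xi(z)$ modulo $t^{e_m}$. Put $a:=\val(\xi(z_0))$.
Lemma~\ref{lem:radius}(2), with $c=1/p$, gives an integer $k_0$ independent of $m$
such that
\[ \omega_k(f_m)\geq p^{k-1}-a\qquad(k\geq k_0). \]

For $\ell\geq1$, let $\mathcal F_\ell$ be the set of continuous $\cO$-linear maps
$f:M_\infty\to\cO_L/t^\ell$ such that:
\begin{itemize}
\item $f$ is non-zero modulo $t$;
\item $f$ is fixed by $N_0$, each $U_z$ acts on $f$ by $\xi(z)$, and $R_\infty$
acts on $f$ through $x$;
\item $gf\equiv f\pmod{t^{\min(\ell,\,p^{k-1}-a)}}$ for all $g\in G(k)$, whenever
$k\geq k_0$ and $p^{k-1}\geq a$.
\end{itemize}
This set is non-empty. To see this, take $m$ large and expand $f_m$ in an
$\cO_m$-basis of $\cO_m'$. Some coordinate is non-zero modulo $t$. Modulo
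$t^\ell$, all the eigenvalues lie in $\cO_m/t^\ell=\cO_L/t^\ell$, so this
coordinate gives an element of $\mathcal F_\ell$.

The set $\mathcal F_\ell$ is also finite. Its elements are $S_\infty$-linear, and
they factor through the coinvariants of $M_\infty$ under a single open subgroup.
By (P2), these coinvariants form a finite $S_\infty$-module. Hence
$\varprojlim_\ell\mathcal F_\ell$ is non-empty, and any of its elements is the
required finite slope eigenvector.
\end{proof}

\begin{prop}\label{prop:manyvar}
Suppose that \eqref{eq:onevar} holds at every place $v\mid p$, with an element
$s_v$ which may depend on $v$. Then $(x,\xi)$ occurs in $M_\infty$.
\end{prop}

\begin{proof}
Let $A$ be the affinoid algebra over $L$ of the polyannulus
\[ |t|\leq|t_v|\leq|t|^{1/\val(s_v)}\qquad(v\mid p). \]
Define $x_A:R_\infty\to A$ as follows. On the factor $R_v^\square$, for $v\mid p$,
apply $x$ and then substitute $t_v$ for $t$. On the remaining factor, apply $x$.
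The same substitutions give a character $\xi_A:T\to A^\times$.

At a point $y$ of the polyannulus, the local representation at $v$ is the base
change of $\rho_{x,v}$ along the embedding $t\mapsto t_v(y)$ of $L$. So it is
trianguline, and its parameter corresponds to the specialization of $\xi_A$. It
satisfies \eqref{eq:onevar} with $s_v(t_v(y))$ in place of $s$.

Consider the points $y$ at which
\[ 1+s_v(t_v)=(1+t)^{a_v}\qquad\text{for some }a_v\in\Z_p^\times, \]
for every $v\mid p$. At such a point, \eqref{eq:onevar} holds at all places with
$s=t$. So the specialization of $(x_A,\xi_A)$ occurs in $M_\infty$, by
Proposition~\ref{prop:onevar}.

By Weierstrass preparation, the displayed equation has a solution $t_v$ of
valuation $1/\val(s_v)$ for every $a_v$. These points therefore form a product of
infinite subsets of closed annuli. A non-zero function on a closed annulus has
finitely many zeros, so this product is Zariski-dense. By Lemma~\ref{lem:closed},
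the specialization of $(x_A,\xi_A)$ occurs at every point of the polyannulus. At
the point where $t_v=t$ for all $v$, we recover $(x,\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We first twist $\rho$. Let $\mathrm U(1)$ be the norm-one torus of $F/F^+$. Let
$C$ be the quotient of
$\mathrm U(1)(F^+)\backslash\mathrm U(1)(\mathbf A_{F^+,f})$ by the maximal
compact subgroup away from $p$. The map $\prod_{v\mid p}\cO_{K_v}^\times\to C$ has
finite cokernel. Its kernel consists of roots of unity of $F$, so it has order
prime to $p$. Hence, after a finite purely inseparable extension of $L$, there is
a pro-$p$ character $\eta$ of $C$ whose restriction to each $\cO_{K_v}^\times$ is
the inverse of the pro-$p$ part of $\delta_{v,1}$.

Multiplying a form by $\eta\circ\det$ twists its Galois representation and its
character by $\eta$. It preserves overconvergence and the tame level. So we may
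replace $\rho$ by its twist, and assume that every $\delta_{v,1}$ has order prime
to $p$ on units. Since the parameter is arithmetic, the pro-$p$ parts of the
$\delta_{v,i}|_{\cO_{K_v}^\times}$ now take values in a group $(1+s_v)^{\Z_p}$.
They are pairwise distinct by non-degeneracy. Thus \eqref{eq:onevar} holds at each
$v\mid p$.

Let $x$ be the composite $R_\infty\to R^\univ\to\cO_L$ defined by $\rho$. By
Proposition~\ref{prop:manyvar}, the pair $(x,\xi)$ occurs in $M_\infty$. Since $x$
kills $\mathfrak a$, property (P3) identifies $\Pi_x$ with
$C(X,L)_{\mathfrak m}$. The eigenvector is therefore a finite slope eigenform with
character $\xi$. The ring $R^\univ$ acts on it through $\rho$, so it has the Hecke
eigenvalues of $\rho$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
The implication (b)$\Rightarrow$(a) is trivial, and (a)$\Rightarrow$(b) is
Theorem~\ref{thm:A}. Since $n=2$ and $K_v=\Q_p$, every parameter is arithmetic. So
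(c)$\Rightarrow$(b) is Theorem~\ref{thm:B}.

The implication (b)$\Rightarrow$(c) is due to Bellovin \cite{Bel2}, and we recall
the reason for it. Classical points are Zariski-dense in the extended
eigenvariety. By (R1), the existence of a non-zero map from the rank-one module of
$\xi_{v,1}$ to $D_\rig(\rho_v)$ is a closed condition, so it holds at every point.
In characteristic $p$ such a map is saturated. It therefore gives a triangulation
with parameter $(\xi_{v,1},\xi_{v,2}\varepsilon^{-1})$, which is non-degenerate
when the weight is.
\end{proof}

\end{document}
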